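\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}

\title[The H\"older It\^o-map and the Support Theorem]
{Short proofs of the Lipschitz continuity of the It\^o-map and of the
Support Theorem in H\"older norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Friz showed that the It\^o-map is locally Lipschitz for the H\"older rough
path metric, and used this to obtain the Stroock--Varadhan Support Theorem in
H\"older norm. We give short, self-contained proofs of both results. For the
first, a single a priori bound suffices: applied to the difference quotient of
two solutions with different driving signals, it is already the Lipschitz
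estimate. For the second, we show that every polygonal path is a limit of
concatenations of rotated and rescaled copies of one element of the support.
No rough integral, fixed point argument, Wong--Zakai theorem or change of
measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $V=\R^d$, $W=\R^N$ and $f:W\to L(V,W)$. Lyons' theory \cite{L98,LQ} solves
\begin{equation}\label{ode}
   dy=f(y)\,dx,\qquad y(0)=y_0,
\end{equation}
continuously in the driving signal, once $x$ is supplemented by its iterated
integrals. For the regularity of Brownian motion, Friz \cite{F} deduced from
Lyons' estimates that the solution map is locally Lipschitz in a H\"older
metric. He also identified the support of Enhanced Brownian Motion in that
metric. Together these give the Support Theorem \cite{SV} in its H\"older form
\cite{BGL,MS}.

Both proofs have since been streamlined. The textbook proof of the Lipschitz
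estimate \cite{G,FH} constructs a rough integral by sewing, proves stability of
integration and of composition for controlled paths, and solves a fixed point
problem. Davie's more direct method \cite{D} starts from an a priori bound on
the remainder of a Taylor expansion. To compare two driving signals one then
proves a second, longer estimate on the difference of two remainders; see for
instance \cite[Sections 3.1--3.2]{CN}. We show that the second estimate is a
special case of the first.

For the support, the usual proofs \cite{F,FV05,FH} combine the convergence of
piecewise linear approximations, a translation operator on rough paths, and
the Cameron--Martin or Girsanov theorem. We use none of these. Apart from
H\"older continuity, our argument needs only that Brownian motion is
self-similar and isotropic and has independent increments.

\subsection{Definitions and plan}

Fix $p\in(2,3)$ and put $\alpha=1/p$, so that $2\alpha<1<3\alpha$. Norms on
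$V$, $W$ and their tensor squares are Euclidean. A {\it H\"older rough path} on
a compact interval $I$ is a family
$X_{s,t}=(X^1_{s,t},X^2_{s,t})\in V\oplus V^{\otimes2}$, $s\le t$ in $I$, that
satisfies Chen's relation
\begin{equation}\label{chen}
 X^1_{s,t}=X^1_{s,u}+X^1_{u,t},\qquad
 X^2_{s,t}=X^2_{s,u}+X^2_{u,t}+X^1_{s,u}\otimes X^1_{u,t}
\end{equation}
for $s\le u\le t$, and for which
$$
 \|X\|_I=\max_{k=1,2}\ \sup_{s<t\text{ in }I}
 \frac{|X^k_{s,t}|}{(t-s)^{k\alpha}}<\infty .
$$
For $I=[0,1]$ we drop the subscript, and write $H\Omega_p(V)$ for the set of
these paths, with metric $\rho(X,\tilde X)=\|X-\tilde X\|$. The antisymmetric
part of $X^2_{s,t}$ is its {\it area}. We call $X$ {\it weakly geometric} if
the symmetric part is always $\frac12X^1_{s,t}\otimes X^1_{s,t}$. In that case
$X_{s,t}$ is determined by the increment $X^1_{s,t}$ and the area.

A Lipschitz path $h$ has the weakly geometric lift $h^1_{s,t}=h_t-h_s$,
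$h^2_{s,t}=\int_s^t(h_r-h_s)\otimes dh_r$. Let $\D$ be the set of lifts of paths
that are linear on the cells of some dyadic grid. The same formulas, with a
Brownian motion $\omega$ in $V$ and Stratonovich integrals, define {\it Enhanced
Brownian Motion} $\beta$. We take the version that is continuous in $(s,t)$.
It satisfies \eqref{chen} and the weakly geometric identity.

Define $g:W\to L(V^{\otimes2},W)$ by
$g(y)(a\otimes b)=\big(Df(y)[f(y)a]\big)b$. Following \cite{D}, a continuous
path $y:[0,1]\to W$ starting at $y_0$ is a {\it solution} of \eqref{ode} driven
by $X$ if
\begin{equation}\label{sol}
 R_{s,t}:=y_t-y_s-f(y_s)X^1_{s,t}-g(y_s)X^2_{s,t}=o(t-s)
\end{equation}
uniformly as $t-s\to0$. Its {\it enhancement} is a pair $Y=(Y^1,Y^2)$ satisfying
\eqref{chen} and, again uniformly,
\begin{equation}\label{enh}
 Y^1_{s,t}=y_t-y_s,\qquad Y^2_{s,t}=f(y_s)^{\otimes2}X^2_{s,t}+o(t-s).
\end{equation}
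There is at most one enhancement, since the difference of two is additive and
$o(t-s)$. The {\it It\^o-map} is $F:X\mapsto Y$. These definitions give the same
map as those of Lyons; see the end of \cite[Section 3]{D}.

{\bf Section \ref{sec2}} proves that $\beta$ is a H\"older rough path.
{\bf Section \ref{sec3}} gives a criterion for convergence in $\rho$.
{\bf Section \ref{sec4}} contains the a priori bound, and
{\bf Section \ref{sec5}} derives from it the Lipschitz theorem
(Theorem \ref{lip}; Theorem 5.1 in \cite{F}). {\bf Section \ref{sec6}} proves the
Support Theorem (Theorem \ref{supp} and Corollary \ref{sv}; Theorem 6.1 and
Corollary 6.2 in \cite{F}). The proofs assume only calculus, the
Arzel\`a--Ascoli theorem and elementary It\^o calculus as in \cite{RY}.

\medskip
{\bf Remarks.} (1) In \cite{F} the field $f$ is $C^3$ and globally Lipschitz,
and the It\^o-map is taken to be defined on all of $H\Omega_p(V)$. Under this
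hypothesis solutions can explode, as the appendix shows. We therefore prove
the theorem for every $f\in C^3$ on the whole domain of the It\^o-map. The
Support Theorem is proved under exactly the hypothesis of \cite{F}.

(2) The induction in Lemma \ref{apriori}, the existence proof and the extended
system used for $Y^2$ are Davie's \cite{D}. He also applies his bound to the
Jacobian of the scheme, to control dependence on the initial point for a fixed
signal. The formulation by drivers comes from \cite{BR,CN}. Our addition is to
apply the bound to a difference quotient across two signals.

(3) Section \ref{sec2} is Kolmogorov's chaining argument, and Section
\ref{sec3} is a polygonal form of the geodesic approximations of \cite{FV06}.
Rough paths were first applied to the Support Theorem in \cite{LQZ}. The
closest precedent we know for Theorem \ref{supp} is \cite{CO}, which also works
cell by cell and avoids the Cameron--Martin theorem. It treats more general
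processes, using heat kernel bounds and translations. We have not found our
construction from a single path in the literature.

\section{Regularity of Enhanced Brownian Motion}\label{sec2}

\begin{theorem}\label{kolm}
Let $0<\gamma<1/2$. Almost surely there is $C<\infty$ such that
$|\beta^k_{s,t}|\le C(t-s)^{k\gamma}$ for $k=1,2$ and all $0\le s\le t\le1$.
\end{theorem}

\begin{proof}
Put $\nu_{s,t}=\max\{|\beta^1_{s,t}|,(2|\beta^2_{s,t}|)^{1/2}\}$. By \eqref{chen},
$\nu_{s,t}\le\nu_{s,u}+\nu_{u,t}$. By scaling, $\nu_{s,t}$ has the law of
$(t-s)^{1/2}\nu_{0,1}$, and $\nu_{0,1}$ has all moments by the
Burkholder--Davis--Gundy inequality. Let $M_m$ be the maximum of $\nu$ over the
$2^m$ dyadic intervals of length $2^{-m}$. Then
$EM_m\le2^{m/q-m/2}\|\nu_{0,1}\|_{L^q}$. Taking $1/q<1/2-\gamma$ shows that
$Z=\sum_m2^{m\gamma}M_m$ is a.s.\ finite. An interval $[s,t]$ with dyadic
endpoints splits into dyadic intervals, at most two of each length. Hence
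$$
 \nu_{s,t}\le2\sum_{2^{-m}\le t-s}M_m\le2Z(t-s)^\gamma .
$$
By continuity this holds for all $s\le t$.
\end{proof}

\section{Approximation on a grid}\label{sec3}

Two rough paths {\it agree over} $[s,t]$ if their values at the pair $(s,t)$ are
equal. The {\it cells of level $n$} are the intervals $[j2^{-n},(j+1)2^{-n}]$.

\begin{lemma}\label{grid}
Suppose that $X,\tilde X\in H\Omega_p(V)$ agree over every cell $I$ of level $n$,
and that $\|X\|_I,\|\tilde X\|_I\le\eta$ for all these cells. Then
$$
 \rho(X,\tilde X)\le4\eta+4\eta\|X\|+2\eta^2 .
$$
\end{lemma}

\begin{proof}
For $s,t$ in one cell the required bound is clear. Otherwise let $u\le v$ be the
first and last grid points in $[s,t]$. By \eqref{chen}, $X_{u,v}=\tilde X_{u,v}$,
and
\begin{align*}
 X^1_{s,t}-X^1_{u,v}&=X^1_{s,u}+X^1_{v,t},\\
 X^2_{s,t}-X^2_{u,v}&=X^2_{s,u}+X^2_{v,t}+X^1_{s,u}\otimes X^1_{u,v}
   +X^1_{u,v}\otimes X^1_{v,t}+X^1_{s,u}\otimes X^1_{v,t}.
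\end{align*}
Each of $[s,u]$ and $[v,t]$ lies in one cell. So the right sides are at most
$2\eta(t-s)^\alpha$ and $(2\eta+2\eta\|X\|+\eta^2)(t-s)^{2\alpha}$. The same bounds
hold for $\tilde X$. Subtract.
\end{proof}

\begin{corollary}\label{geo}
Let $X$ be weakly geometric with $|X^k_{s,t}|\le C(t-s)^{k\gamma}$, $k=1,2$, for
some $\gamma\in(\alpha,1/2)$. Then $X$ lies in the $\rho$-closure $\overline\D$
of $\D$. In particular $\beta\in\overline\D$ almost surely.
\end{corollary}

\begin{proof}
Let $I=[s,t]$ be a cell of length $\delta=2^{-n}$, and let $(a^{ij})$ be the area
of $X_{s,t}$. Follow the straight segment $X^1_{s,t}$. Then, for each $i<j$, go
round a square of side $|a^{ij}|^{1/2}$ in the $(i,j)$-plane, oriented by the
sign of $a^{ij}$. This polygon has the increment and the area of $X_{s,t}$. It has
at most $2^m$ sides, with $m$ depending only on $d$, and each has length
$O(\delta^\gamma)$. Traverse each side in time $2^{-m}\delta$ and rest for the
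remainder of $I$.

Doing this in every cell gives $X(n)\in\D$ that agrees with $X$ over each cell.
Its speed is $O(\delta^{\gamma-1})$, so $\|X(n)\|_I=O(\delta^{\gamma-\alpha})$. The
same bound holds for $\|X\|_I$. By Lemma \ref{grid}, $X(n)\to X$. The last
assertion follows from Theorem \ref{kolm}.
\end{proof}

\section{An a priori bound}\label{sec4}

Let $E$ be a finite-dimensional normed space. A {\it driver} on $E$ is a family of
maps $A_{s,t}\in C^2(E,E)$ and $B_{s,t}\in C^1(E,E)$, $0\le s\le t\le1$, jointly
continuous in time and space, such that for $s\le u\le t$ and $z\in E$
\begin{equation}\label{driver}
\begin{aligned}
 A_{s,t}(z)&=A_{s,u}(z)+A_{u,t}(z),\\
 B_{s,t}(z)&=B_{s,u}(z)+B_{u,t}(z)+DA_{u,t}(z)A_{s,u}(z).
\end{aligned}
\end{equation}
It has {\it size $K$} on a subset of $E$ if, on that subset,
$$
 |D^jA_{s,t}|\le K(t-s)^\alpha\quad(j=0,1,2),\qquad
 |D^jB_{s,t}|\le K(t-s)^{2\alpha}\quad(j=0,1).
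$$
The {\it remainder} of a path $z$ is
$R_{s,t}=z_t-z_s-A_{s,t}(z_s)-B_{s,t}(z_s)$. By \eqref{chen},
\begin{equation}\label{ex}
 A_{s,t}(y)=f(y)X^1_{s,t},\qquad B_{s,t}(y)=g(y)X^2_{s,t}
\end{equation}
is a driver, and its remainder is the one in \eqref{sol}.

\begin{lemma}\label{apriori}
For each $K\ge1$ there are $L<\infty$ and $T\in(0,1]$, depending only on $K$ and
$\alpha$, with the following property. Let $J\subset[a,a+T]\cap[0,1]$ have first
point $a$, let $z:J\to E$, and let the driver have size $K$ on the closed unit
ball around $z_a$. Suppose that either
\begin{itemize}
\item[(i)] $J$ is a finite arithmetic progression and $R_{s,t}=0$ for
consecutive points $s,t$, or
\item[(ii)] $J$ is a closed interval, $z$ is continuous and $R_{s,t}=o(t-s)$
uniformly.
\end{itemize}
Then, for all $s<t$ in $J$,
$$
 |R_{s,t}|\le L(t-s)^{3\alpha},\qquad |z_t-z_s|\le4K(t-s)^\alpha\le1 .
$$
\end{lemma}

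\begin{proof}
Put $\kappa=(1/3)^{3\alpha}+(2/3)^{3\alpha}<1$ and $L=15K^3/(1-\kappa)$, and choose
$T$ with $LT^\alpha\le1$. Then also $4KT^\alpha\le1$.

Let $J$ be a finite progression on which $|R_{s,t}|\le\eta(t-s)$ for consecutive
points, where $0\le\eta\le1$. We claim that for all $s<t$ in $J$
\begin{equation}\label{claim}
 |R_{s,t}|\le\eta(t-s)+L(t-s)^{3\alpha}.
\end{equation}
If a pair $s<t$ satisfies \eqref{claim} and $z_s$ is in the ball, then
$|R_{s,t}|\le2(t-s)^{2\alpha}$, and so
\begin{equation}\label{conseq}
 |B_{s,t}(z_s)+R_{s,t}|\le3K(t-s)^{2\alpha},\qquad
 |z_t-z_s|\le4K(t-s)^\alpha\le1 .
\end{equation}

Suppose that \eqref{claim} fails. Take a failing pair with $t$ minimal, and then
with $s$ maximal. By \eqref{conseq} for the pairs $(a,u)$, every $z_u$ with $u<t$
is in the ball. The points $s,t$ are not consecutive, so some $u\in J$ lies in the
closed middle third of $[s,t]$. Both $(s,u)$ and $(u,t)$ satisfy \eqref{claim}.
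From \eqref{driver},
\begin{align*}
 R_{s,t}-R_{s,u}-R_{u,t}
 ={}&\big[A_{u,t}(z_u)-A_{u,t}(z_s)-DA_{u,t}(z_s)(z_u-z_s)\big]\\
 &+DA_{u,t}(z_s)\big[B_{s,u}(z_s)+R_{s,u}\big]
  +\big[B_{u,t}(z_u)-B_{u,t}(z_s)\big].
\end{align*}
By Taylor's formula and \eqref{conseq} for $(s,u)$, the three terms are at most
$8K^3$, $3K^2$ and $4K^2$ times $(t-s)^{3\alpha}$. Therefore
$$
 |R_{s,t}|\le\eta(t-s)+(\kappa L+15K^3)(t-s)^{3\alpha},
$$
which is \eqref{claim}. This contradiction proves the claim. Hence $z$ stays in
the ball and \eqref{conseq} holds for all pairs.

Case (i) is $\eta=0$. In case (ii), divide $J$ into $2^m$ equal parts. As
$m\to\infty$ we may let $\eta\to0$. This gives both bounds on a dense subset of
$J$, and continuity gives them on $J$.
\end{proof}

Write $f\in C^3_b$ if $f\in C^3$ is bounded together with its first three
derivatives.

\begin{corollary}\label{exist}
Let $f\in C^3_b$ and $\|X\|\le M$. Then \eqref{ode} has a solution, and every
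solution satisfies, with $C=C(f,p,M)$,
\begin{equation}\label{bound}
 |y_t-y_s|\le C(t-s)^\alpha,\qquad |R_{s,t}|\le C(t-s)^{3\alpha}
 \qquad(0\le s\le t\le1).
\end{equation}
\end{corollary}

\begin{proof}
The driver \eqref{ex} has size $K=K(f,M)$ on all of $W$. Define $y(n)$ on the grid
of level $n$ by starting at $y_0$ and requiring $R_{s,t}=0$ for consecutive
points, and interpolate linearly. By case (i) these paths are equicontinuous, so
a subsequence converges uniformly. Every subsequential limit has
$|R_{s,t}|\le L(t-s)^{3\alpha}$ for $t-s\le T$, and is thus a solution.

For any solution, case (ii) gives \eqref{bound} when $t-s\le T$. It also gives
$|y_t-y_s|\le1+1/T$ for all $s,t$, which implies \eqref{bound} when $t-s>T$.
\end{proof}

\section{Lipschitz continuity of the It\^o-map}\label{sec5}

\begin{theorem}\label{lip}
Let $f\in C^3$, and let $\U\subset H\Omega_p(V)$ be the set of $X$ for which
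\eqref{ode} has a solution on $[0,1]$. For $X\in\U$ the solution $y$ is unique and
has an enhancement $F(X)\in H\Omega_p(W)$. The set $\U$ is open, and
$$
 F:(\U,\rho)\to(H\Omega_p(W),\rho)
$$
is locally Lipschitz. It is Lipschitz on every subset of $\U$ on which $\|X\|$ and
$\sup_t|y_t|$ are bounded. If $f\in C^3_b$, then $\U=H\Omega_p(V)$ and $F$ is
Lipschitz on bounded sets.
\end{theorem}

The main step is the following consequence of Lemma \ref{apriori}.

\begin{lemma}\label{stab}
Let $f\in C^3_b$ and $\|X\|,\|\tilde X\|\le M$. Let $y,\tilde y$ be solutions from
$y_0$ driven by $X,\tilde X$, with remainders $R,\tilde R$. Then, with
$r=\rho(X,\tilde X)$ and $C=C(f,p,M)$,
\begin{equation}\label{diff}
 |y_t-\tilde y_t|\le Cr,\qquad
 |R_{s,t}-\tilde R_{s,t}|\le Cr(t-s)^{3\alpha}\qquad(0\le s\le t\le1).
\end{equation}
In particular, solutions are unique.
\end{lemma}

\begin{proof}
Let $(A,B)$ and $(\tilde A,\tilde B)$ be the drivers \eqref{ex} of $X$ and
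$\tilde X$. Their product, given by $(A(y),\tilde A(\tilde y))$ and
$(B(y),\tilde B(\tilde y))$, is a driver on $W\times W$, because the derivative of
the first map is block diagonal. Thus no integral of $X$ against $\tilde X$ is
needed. The relations \eqref{driver} are also preserved by linear changes of
coordinates.

For $0<\eps\le1$ with $\eps\ge r$, use the coordinates $(y,w)$, where
$w=(\tilde y-y)/\eps$, and the norm $\max\{|y|,|w|\}$. The path $(y,w)$ has
remainder $(R,(\tilde R-R)/\eps)$, which is $o(t-s)$. The first component of the
new driver is $(A,B)$. In the second component the $A$-part is
$$
 \frac{\tilde A_{s,t}(y+\eps w)-A_{s,t}(y)}{\eps}
 =\Big(\int_0^1Df(y+\theta\eps w)[w]\,d\theta\Big)X^1_{s,t}
  +f(y+\eps w)\frac{\tilde X^1_{s,t}-X^1_{s,t}}{\eps},
$$
and the $B$-part is the same expression with $g,X^2,\tilde X^2$ in place of
$f,X^1,\tilde X^1$. Now $f\in C^3_b$, $g\in C^2_b$ and $\|\tilde X-X\|\le\eps$. Hence
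on $\{|w|\le2\}$ this driver has a size $K=K(f,M)$ that is {\it independent of
$\eps$}.

Take $L$ and $T$ from Lemma \ref{apriori}, decreasing $T$ so that $T=1/n$ with $n$
an integer. If $|w_a|\le1$, the unit ball around $(y_a,w_a)$ lies in
$\{|w|\le2\}$. The lemma therefore says: if $|y_a-\tilde y_a|\le\eps$, then for
$s\le t$ in $[a,a+T]\cap[0,1]$
\begin{equation}\label{step}
 |y_t-\tilde y_t|\le2\eps,\qquad
 |R_{s,t}-\tilde R_{s,t}|\le\eps L(t-s)^{3\alpha}.
\end{equation}

Let $0<r\le2^{-n}$. Apply \eqref{step} on $n$ successive intervals, with
$\eps=r,2r,\dots,2^{n-1}r$. This gives $|y-\tilde y|\le2^nr$ on $[0,1]$. Then
\eqref{step} with $\eps=2^nr$ and $a=s$ gives the second bound in \eqref{diff} for
$t-s\le T$. For $t-s>T$ that bound follows from the first and the definition of
$R$. If $r=0$, run the same argument with an arbitrarily small positive number in
place of $r$. If $r>2^{-n}$, then \eqref{diff} follows from \eqref{bound}.
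\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Suppose first that $f$ has compact support. Then
$$
 \hat f(y,z)a=\big(f(y)a,\ y\otimes f(y)a\big)
$$
is a $C^3_b$ field on $W\oplus W^{\otimes2}$. The second component of the
associated $\hat g$ is $f(y)^{\otimes2}+y\otimes g(y)$. Let $(y,z)$ be the solution
for $\hat f$ from $(y_0,0)$, with remainder $(R,R')$. Then $y$ is the solution of
\eqref{ode}. Put
$$
 Y^1_{s,t}=y_t-y_s,\qquad Y^2_{s,t}=z_t-z_s-y_s\otimes(y_t-y_s).
$$
This pair satisfies \eqref{chen}, and
\begin{align*}
 Y^1_{s,t}&=f(y_s)X^1_{s,t}+g(y_s)X^2_{s,t}+R_{s,t},\\
 Y^2_{s,t}&=f(y_s)^{\otimes2}X^2_{s,t}+R'_{s,t}-y_s\otimes R_{s,t}.
\end{align*}
Apply \eqref{bound} and \eqref{diff} for $\hat f$ to each term. The first shows
that $Y$ satisfies \eqref{enh} and lies in $H\Omega_p(W)$. The two together give
$\rho(Y,\tilde Y)\le C(f,p,y_0,M)\,\rho(X,\tilde X)$ whenever
$\|X\|,\|\tilde X\|\le M$.

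For general $f$, let $f_m\in C^3$ have compact support and equal $f$ on the open
ball $\{|y|<m\}$. For a path inside this ball, conditions \eqref{sol} and
\eqref{enh} are the same for $f$ and for $f_m$. Taking $m$ large gives uniqueness,
the enhancement, and the Lipschitz bound on sets where $\|X\|$ and $\sup|y|$ are
bounded. If $X\in\U$ and $\sup|y|<m$, then by \eqref{diff} the $f_m$-solution stays
in the ball for all $\tilde X$ near $X$. So $\U$ is open and $F$ is locally
Lipschitz. The last assertion follows from Corollary \ref{exist}.
\end{proof}

\section{The Support Theorem}\label{sec6}

For an interval $I\subset[0,1]$, let $S_I$ be the set of H\"older rough paths $X$ on
$I$ such that $\|\beta-X\|_I<\eps$ has positive probability for every $\eps>0$. The
closed set $S=S_{[0,1]}$ is the support of the law of $\beta$.

\begin{theorem}\label{supp}
$S=\overline\D$.
\end{theorem}

\begin{proof}
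Corollary \ref{geo} gives $S\subset\overline\D$. In particular, the elements of $S$
are weakly geometric. The set $\overline\D$ is separable, since polygons with
rational vertices are dense in it. Hence $\beta\in S$ almost surely. It remains to
prove $\D\subset S$. We use three operations.
\begin{itemize}
\item[(a)] If $X\in S$ and $Q$ is orthogonal, then
$QX=(QX^1,Q^{\otimes2}X^2)\in S$, by isotropy.
\item[(b)] If $X\in S$ and $I=[b,b+\tau]$, define the {\it copy} $X_I$ of $X$ on $I$
by $(X_I)^k_{b+\tau s,b+\tau t}=\tau^{k/2}X^k_{s,t}$. Then $X_I\in S_I$ by Brownian
scaling, and $\|X_I\|_I\le\tau^{1/2-\alpha}\|X\|$.
\item[(c)] Rough paths $X,X'$ on adjacent intervals $I,I'$ have a concatenation,
defined by \eqref{chen}. It depends continuously on $(X,X')$, and its norm is at
most $\|X\|_I+\|X'\|_{I'}+\|X\|_I\|X'\|_{I'}$. The restrictions of $\beta$ to $I$ and
$I'$ are independent. So if $X\in S_I$ and $X'\in S_{I'}$, their concatenation is in
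$S_{I\cup I'}$.
\end{itemize}
By \eqref{chen}, areas add under concatenation when the two increments are
parallel.

{\it Step 1: there is $\Gamma\in S$ with $\Gamma^1_{0,1}=ce_1$, $c>0$, and zero area
over $[0,1]$.} Since $\beta\in S$ a.s., some $X\in S$ has $X^1_{0,1}\ne0$. By (a) we
may assume that $X^1_{0,1}$ is a positive multiple of $e_1$. For $j\ge2$, let
$\sigma_j$ change the sign of the $j$th coordinate. Concatenate the copy of $X$ on
$[0,\frac12]$ with the copy of $\sigma_jX$ on $[\frac12,1]$. The result is in $S$,
and its increment is $\sqrt2X^1_{0,1}$. If $X$ has area matrix $a$, the new area is
$\frac12(a+\sigma_ja\sigma_j)$, which is $a$ with row and column $j$ replaced by
zero. Doing this for $j=2,\dots,d$ in turn gives $\Gamma$.

{\it Step 2: copies of $\Gamma$ approximate any $h\in\D$.} Let $\delta=2^{-n}$ be so
small that $h$ is linear on each cell of level $n$ and
$\sqrt\delta\sup|\dot h|<c$. On a cell $I$, write the velocity of $h$ as
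$v=|v|Qe_1$ with $Q$ orthogonal. Since $\delta|v|<c\sqrt\delta$, there is
$\tau\in[\delta/2,\delta)$ with
$$
 c\big(\sqrt\tau-\sqrt{\delta-\tau}\big)=\delta|v| .
$$
Place a copy of $Q\Gamma$ on the first part of $I$, of length $\tau$, and a copy of
$(-Q)\Gamma$ on the rest. Their concatenation has increment $\delta v$ and zero
area, so it agrees with $h$ over $I$.

Concatenating over all cells gives $X(n)\in S$. By (b) and (c),
$\|X(n)\|_I=O(\delta^{1/2-\alpha})$ uniformly in $I$, while
$\|h\|_I=O(\delta^{1-\alpha})$. By Lemma \ref{grid}, $X(n)\to h$. As $S$ is closed,
$h\in S$.
\end{proof}

Now let $f\in C^3$ be globally Lipschitz, and consider
\begin{equation}\label{sde}
 d\xi=f(\xi)\circ d\omega,\qquad\xi_0=y_0 .
\end{equation}
In It\^o form this equation has the drift $b=\frac12\sum_ig(e_i\otimes e_i)$. Both
$f$ and $b$ are locally Lipschitz and of linear growth, so there is a unique
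solution on $[0,1]$. For $h\in\D$, let $y^h$ be the classical solution of
$dy=f(y)\,dh$ from $y_0$.

\begin{corollary}\label{sv}
The support of the law of $\xi$ in the $1/p$-H\"older norm is the closure of
$\{y^h:h\in\D\}$. The support of the law of $F(\beta)$ is the $\rho$-closure of
$F(\D)$.
\end{corollary}

\begin{proof}
For $X\in\U$, let $\Phi(X)$ be the solution $y$. By Theorem \ref{lip}, $\Phi$ is
continuous from $\U$ to the $1/p$-H\"older paths. For $h\in\D$ the path $y^h$ is
Lipschitz, and its remainder in \eqref{sol} is $O((t-s)^2)$. Thus $\D\subset\U$ and
$\Phi(h)=y^h$.

We check that a.s.\ $\beta\in\U$ and $\Phi(\beta)=\xi$, by the standard argument
(cf.\ \cite[Chapter 9]{FH}). Let $f$ first have compact support, and put
$y=\Phi(\beta)$. By uniqueness, the whole sequence $y(n)$ in the proof of
Corollary \ref{exist} converges to $y$, so $y$ is adapted. Summing \eqref{sol} over
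the intervals $[s,u]$ of a partition of $[0,t]$ gives, as the mesh tends to zero,
$$
 y_t-y_0=\lim\sum\Big(f(y_s)\beta^1_{s,u}+b(y_s)(u-s)
   +g(y_s)\int_s^u(\omega_r-\omega_s)\otimes d\omega_r\Big),
$$
where the integral is It\^o's. The third terms are orthogonal in $L^2$, with
second moments $O((u-s)^2)$, so their sum tends to zero in $L^2$. The other two
sums converge in probability to $\int_0^tf(y)\,d\omega$ and $\int_0^tb(y)\,ds$. Hence
$y=\xi$. For general $f$, on the event $\{\sup|\xi|<m\}$ the process $\xi$ a.s.\
equals the diffusion with coefficient $f_m$. It therefore satisfies \eqref{sol}
for $f_m$, and so for $f$. Let $m\to\infty$.

Since $\beta\in\U\cap\overline\D$ a.s., continuity gives
$\xi\in\overline{\Phi(\D)}$ a.s. Conversely, the preimage under $\Phi$ of a ball
around $y^h$ is a neighbourhood of $h$ in $H\Omega_p(V)$. By Theorem \ref{supp} it
has positive probability. The same argument applies to $F$.
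\end{proof}

{\bf Remark.} Since $p\in(2,3)$ is arbitrary, the corollary holds for every
H\"older exponent below $1/2$. One may also replace $\D$ by the lifts of all
Cameron--Martin paths. Such a path has length $O((t-s)^{1/2})$ on $[s,t]$. Its lift
thus lies in $\overline\D$ by Corollary \ref{geo}, and its classical solution has
remainder $O((t-s)^{3/2})$ in \eqref{sol}.

\appendix

\section{Explosion for a globally Lipschitz field}

This example is not used in the proofs. It shows that $\U$ can be a proper subset
of $H\Omega_p(V)$ under the hypothesis of \cite{F}. The use of a signal with
vanishing first level follows \cite{GL}. Conditions that exclude explosion can be
found in \cite{ABZ}.

Take $d=3$, $N=2$, $y=(u,v)$, $y_0=(1,1)$ and
$$
 f(y)e_1=(v,0),\qquad f(y)e_2=(0,-\cos u),\qquad f(y)e_3=(u,0).
$$
All derivatives of $f$ of positive order are bounded. We have
$g(y)(e_1\otimes e_3)=(v,0)$ and $g(y)(e_1\otimes e_2)=(0,v\sin u)$. Choose
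$\lambda\ge1$ with $\lambda/(\lambda+1)\ge2\alpha$. For $t<1$ put
\begin{align*}
 u_t&=(1-t)^{-\lambda},&
 v_t&=\exp\Big(4\int_1^{u_t}\frac{\sin^2x}{x}\,dx\Big),\\
 \varphi_t&=\int_0^t\frac{\dot u_s}{v_s}\,ds,&
 \psi_t&=4\int_1^{u_t}\frac{\sin x}{x}\,dx .
\end{align*}
Then $\dot u=v\dot\varphi$ and $\dot v=v\sin u\,\dot\psi$.

Since $v\ge cu^2$ for some $c>0$ and $\dot u\le\lambda u^2$, the function $\varphi$
is Lipschitz. For $s<t$, the bound $|\dot\psi_t|\le4\lambda/(1-t)$ and an
integration by parts give
$$
 |\psi_t-\psi_s|\le C\min\Big\{\frac{t-s}{1-t},\ (1-s)^\lambda\Big\}
 \le C'(t-s)^{\lambda/(\lambda+1)} .
$$
For the last step, use the first entry if $1-t\ge(t-s)^{1/(\lambda+1)}$ and the
second otherwise. So $\varphi$ and $\psi$ extend to $[0,1]$, and
$$
 X^1=0,\qquad
 X^2_{s,t}=(\varphi_t-\varphi_s)\,e_1\otimes e_3+(\psi_t-\psi_s)\,e_1\otimes e_2
$$
defines an element of $H\Omega_p(V)$. On each $[0,t]$ with $t<1$, the path $(u,v)$
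satisfies \eqref{sol}. By Theorem \ref{lip}, applied on $[0,t]$, it is the only
solution there. As $u_t\to\infty$ when $t\to1$, we conclude that $X\notin\U$.

\end{document}
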